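\documentclass{amsart}
\newcommand\R{\mathbb R}
\newcommand\T{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The combinatorial codifferential in every degree]{Consistency and inconsistency\\ of the combinatorial codifferential\\ in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodziuk and Patodi asked in 1976 whether the combinatorial codifferential defined through Whitney forms converges to the exterior codifferential under refinement. Arnold, Falk, Guzm\'an, and Tsogtgerel, extending a theorem of Smits, proved that it does for $1$-forms on quasiuniform, piecewise uniform triangulations in $n$ dimensions, and found numerically that it fails for $2$-forms in three dimensions. We give a necessary and sufficient condition for consistency on $k$-forms, valid for every $k$ and every shape regular sequence of triangulations, and we show that consistency in a degree $k<n$ implies consistency in all lower degrees. We then prove that piecewise uniform sequences are consistent exactly for $k=1$ and $k=n$, and that Whitney's standard subdivision is consistent only for $k=n$. For arbitrary shape regular sequences we show that almost every affine image is inconsistent in all degrees $1<k<n$, and that for $n\ge7$ no such sequence is consistent on $(n-1)$-forms.
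\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M\subset\R^n$, $n\ge2$, be a polytope with Lipschitz boundary, and let $\{\T_h\}$ be a sequence of triangulations of $M$ whose largest simplex diameter $h$ tends to zero. We assume throughout that the sequence is \emph{shape regular}: the ratio of the diameter of an $n$-simplex to its inradius is bounded. We write $\Delta_k(\T_h)$ for the set of $k$-simplices, each with a fixed orientation, and $\lambda_v$ for the piecewise linear hat function of a vertex $v$. The \emph{Whitney form} of $\tau=[v_0,\dots,v_k]$ is
$$
\phi_\tau=k!\sum_{i=0}^k(-1)^i\lambda_{v_i}\,d\lambda_{v_0}\wedge\cdots\wedge\widehat{d\lambda_{v_i}}\wedge\cdots\wedge d\lambda_{v_k}.
$$
These forms are a basis of a space $\Lambda_h^k$, and $d\Lambda_h^{k-1}$ is a subspace of $\Lambda^k_h$ consisting of piecewise constant forms. The \emph{canonical projection}
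$$
\pi_hu=\sum_{\tau\in\Delta_k(\T_h)}\Bigl(\int_\tau u\Bigr)\phi_\tau
$$
acts simplex by simplex, commutes with $d$, and reproduces constant forms. See \cite{whitney,afw} for these facts.

Denote the $L^2$ inner product and norm by $\langle\,\cdot\,,\,\cdot\,\rangle$ and $\|\cdot\|$. Let $d^*$ be the Hilbert space adjoint of $d$, where the domain of $d$ consists of all $L^2$ forms with exterior derivative in $L^2$. Its discrete counterpart $d_h^*:\Lambda_h^k\to\Lambda_h^{k-1}$ is determined by
$$
\langle d_h^*u,w\rangle=\langle u,dw\rangle,\quad u\in\Lambda_h^k,\ w\in\Lambda_h^{k-1}.
$$
When cochains are identified with Whitney forms, $d_h^*$ is the combinatorial codifferential of Dodziuk and Patodi \cite{dodziuk,dp}. We say that $\{\T_h\}$ is \emph{consistent in degree $k$}, where $1\le k\le n$, if
\begin{equation}\label{consist}
\lim_h\|d_h^*\pi_hu-d^*u\|=0
\end{equation}
for every smooth $k$-form $u$ in the domain of $d^*$.

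Whether \eqref{consist} holds under suitable restrictions on the triangulations was asked in \cite{dp}. Smits \cite{smits} proved it for $k=1$ and $n=2$ when triangles are repeatedly cut into four similar ones. Arnold, Falk, Guzm\'an, and Tsogtgerel \cite[Theorem~3.7]{afgt} extended this to $1$-forms in any dimension, for sequences that are quasiuniform and piecewise uniform, by means of the superconvergence theory of Brandts and K\v r\'\i\v zek \cite{bk}. They also observed that every sequence is consistent in degree $n$, and gave a planar counterexample in degree $1$. For the degrees $1<k<n$ they reported one computation, with $k=2$ and $n=3$, which indicates inconsistency on a uniform mesh of the cube. We know of no theorem deciding \eqref{consist} in these degrees. The later analyses \cite{st,gp} of discrete exterior calculus concern a different codifferential, built from a diagonal inner product.

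This work suggests the following questions.
\begin{itemize}
\item Exactly which sequences are consistent in a given degree?
\item In which degrees are the piecewise uniform sequences consistent?
\item Can other meshes restore consistency in the remaining degrees?
\end{itemize}
We answer the first two, and obtain negative results on the third which assume nothing beyond shape regularity. In Section~\ref{s:criterion} we attach a computable defect to the star of each $(k-1)$-simplex, and prove that consistency is equivalent to convergence of the defects to zero in mean square. In Section~\ref{s:lower} we show that consistency in a degree $k<n$ passes to all lower degrees. In Section~\ref{s:uniform} we prove that a piecewise uniform sequence, quasiuniform or not, is consistent in degree $k$ if and only if $k=1$ or $k=n$. There we also show that Whitney's standard subdivision of any triangulation is inconsistent in every degree $k<n$. In Section~\ref{s:affine} we show that almost every affine image of any given sequence is inconsistent in all degrees $1<k<n$. Finally, in Section~\ref{s:top}, we treat $k=n-1\ge2$. Here at most one affine image can be consistent, up to similarity, and if $n\ge7$ there is no consistent sequence at all.

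The third question is not completely settled. For $1<k<n$, apart from the case $k=n-1\ge6$, we do not know whether some exceptional sequence is consistent in degree $k$.

\section{A criterion for consistency}\label{s:criterion}

The letters $C$ and $c$ stand for positive constants which depend only on $M$ and the shape regularity constant, unless we say otherwise. Two $n$-simplices of $\T_h$ which meet have comparable diameters, and each meets at most $C$ others. The \emph{star} $\omega_\sigma$ of a simplex $\sigma$ is the union of the $n$-simplices containing it. Its volume is $|\omega_\sigma|$ and its diameter is $h_\sigma$. We call $\sigma$ \emph{interior} if it is not contained in $\partial M$.

We start from the seminorm
$$
A_h(u)=\sup_{0\ne w\in\Lambda_h^{k-1}}\frac{\langle\pi_hu-u,dw\rangle}{\|w\|}
$$
used in \cite{afgt}. For $u$ in the domain of $d^*$, it is the norm of the $L^2$ projection of $d_h^*\pi_hu-d^*u$ onto $\Lambda_h^{k-1}$. Hence, as in \cite[Lemma~3.3]{afgt},
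\begin{equation}\label{twosided}
A_h(u)\le\|d_h^*\pi_hu-d^*u\|\le A_h(u)+\dist(d^*u,\Lambda_h^{k-1}).
\end{equation}
The last term tends to zero, and is at most $Ch\|u\|_{C^2}$ for smooth $u$.

To localize $A_h$, set
$$
r_\sigma(u)=\frac{h_\sigma^{k-1}}{|\omega_\sigma|}\langle\pi_hu-u,d\phi_\sigma\rangle,\quad\sigma\in\Delta_{k-1}(\T_h).
$$
By scaling on each simplex, $\|\sum a_\sigma\phi_\sigma\|^2$ is comparable to $\sum a_\sigma^2h_\sigma^{2-2k}|\omega_\sigma|$. Passing to dual norms gives
\begin{equation}\label{local}
cA_h(u)^2\le\sum_{\sigma\in\Delta_{k-1}(\T_h)}|\omega_\sigma|\,r_\sigma(u)^2\le CA_h(u)^2.
\end{equation}
Let $Du$ be the array of first derivatives of the coefficients of $u$, with the Euclidean norm. Since $\pi_h$ reproduces constants and $|d\phi_\sigma|\le Ch_\sigma^{-k}$, we have
\begin{equation}\label{rbound}
|r_\sigma(u)|\le C\max_{\omega_\sigma}|Du|.
\end{equation}
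As is customary in the study of superconvergence (see, e.g., \cite{bsug}), we now test with the polynomials of lowest degree that are not reproduced. These are the forms with affine coefficients.

\begin{defn}
The \emph{defect} $\eta_\sigma\ge0$ of $\sigma\in\Delta_{k-1}(\T_h)$, and the defect $\eta_k(\T_h)\ge0$ of the triangulation, are given by
$$
\eta_\sigma^2=\sum_{j=1}^n\sum_{|I|=k}r_\sigma(x_j\,dx_I)^2,\qquad
\eta_k(\T_h)^2=\sum_{\sigma\in\Delta_{k-1}(\T_h)}|\omega_\sigma|\,\eta_\sigma^2,
$$
where $dx_I$ runs through the standard basis of constant $k$-forms.
\end{defn}

Thus $\eta_\sigma$ is the least number such that $|r_\sigma(u)|\le\eta_\sigma|Du|$ for all affine $u$. It depends only on the triangulated star of $\sigma$ up to similarity, and $\eta_\sigma\le C$.

\begin{thm}\label{t:criterion}
Let $1\le k\le n$, and let $\ell$ be the smallest integer greater than $(n-k)/2$. The following are equivalent, and so each is equivalent to consistency in degree $k$.
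\begin{enumerate}
\item $\eta_k(\T_h)\to0$.
\item \eqref{consist} holds for every $k$-form in the domain of $d^*$ with coefficients in the Sobolev space $H^\ell(M)$.
\item \eqref{consist} holds for every smooth $k$-form supported in the interior of $M$.
\end{enumerate}
Moreover, for smooth $u$ in the domain of $d^*$,
\begin{equation}\label{rate}
\|d_h^*\pi_hu-d^*u\|\le C\bigl(\eta_k(\T_h)+h\bigr)\|u\|_{C^2}.
\end{equation}
\end{thm}

\begin{proof}
Let $u$ be smooth, and apply \eqref{rbound} to the difference between $u$ and its first order Taylor polynomial at a point of $\sigma$. We get $|r_\sigma(u)|\le C(\eta_\sigma+h)\|u\|_{C^2}$. By \eqref{local}, $A_h(u)\le C(\eta_k(\T_h)+h)\|u\|_{C^2}$, with no boundary condition on $u$. This and \eqref{twosided} give \eqref{rate}.

On an $n$-simplex $T$ we have
$$
\|\pi_hu-u\|_{L^2(T)}\le Ch_T\|u\|_{H^\ell(T)},\qquad \|dw\|_{L^2(T)}\le Ch_T^{-1}\|w\|_{L^2(T)}
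$$
for $w\in\Lambda_h^{k-1}$. The first bound is established in the proof of \cite[Lemma~3.1]{afgt}, and the second follows by scaling. Multiplying them before summing over $T$, we find $A_h(u)\le C\|u\|_{H^\ell(M)}$. If (1) holds, then $A_h(u)\to0$ for smooth $u$, and by density for all $u$ with coefficients in $H^\ell$. So (1) implies (2), which clearly implies (3).

Assume (3), fix $\varepsilon>0$, and choose a smooth function $\chi$, supported in the interior of $M$, which equals $1$ at distance at least $\varepsilon$ from $\partial M$. The stars on which $\chi$ is not identically $1$ have total volume at most $C(\varepsilon+h)$. On the other stars, $r_\sigma(x_jdx_I)=r_\sigma(\chi x_jdx_I)$. Hence
$$
\eta_k(\T_h)^2\le C(\varepsilon+h)+C\sum_{j,I}A_h(\chi x_j\,dx_I)^2.
$$
The sum tends to zero by \eqref{twosided}, and $\varepsilon$ is arbitrary. This proves (1).
\end{proof}

For $k=n$ the form $\pi_hu-u$ has mean zero on each simplex, so $\eta_n(\T_h)=0$. This is the observation of \cite[\S5]{afgt}.

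\section{Consistency passes to lower degrees}\label{s:lower}

Since $d\phi_\sigma$ is piecewise constant, $r_\sigma(u)$ involves only the mean value $m_T(u)$ of $\pi_hu-u$ on each $n$-simplex $T$. Let $T$ have vertices $v_0,\dots,v_n$, barycentric coordinates $\lambda_0,\dots,\lambda_n$, and barycenter $\bar v$, and put $y_i=v_i-\bar v$. We write $\iota_y$ for contraction with the vector $y$.

\begin{lem}\label{l:mean}
Let $u$ be an affine $k$-form, and let $\beta_i=u(v_i)-u(\bar v)$. Then
\begin{equation}\label{mean}
(k+1)\,m_T(u)=\sum_{i=0}^nd\lambda_i\wedge\iota_{y_i}\beta_i.
\end{equation}
Consequently, if $k<n$ and $e_1,\dots,e_n$ is the standard basis,
\begin{equation}\label{trace}
(k+2)\sum_{j=1}^n\iota_{e_j}m_T(dx_j\wedge u)=(n-k-1)(k+1)\,m_T(u).
\end{equation}
\end{lem}

\begin{proof}
We claim that for a constant $k$-form $\beta$,
$$
(k+1)\,\pi_h(\lambda_i\beta)=\lambda_i\beta-d\lambda_i\wedge\iota_{x-v_i}\beta\quad\text{on }T.
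$$
It suffices to consider $\beta=d\lambda_{j_1}\wedge\cdots\wedge d\lambda_{j_k}$ with all indices different from $i$. Then $\lambda_i\beta$ has integral $1/(k+1)!$ over $\tau=[v_i,v_{j_1},\dots,v_{j_k}]$, and integral zero over the other $k$-faces. The right-hand side is $\phi_\tau/k!$, because $d\lambda_j(x-v_i)=\lambda_j(x)$ for $j\ne i$. This proves the claim. Now $u-u(\bar v)=\sum\lambda_i\beta_i$ and $\sum\beta_i=0$. The mean of an affine form is its value at $\bar v$, so \eqref{mean} follows.

For a $k$-form $\gamma$ we have $\sum_j\iota_{e_j}(dx_j\wedge\gamma)=(n-k)\gamma$. Using the Leibniz rule for contraction, we obtain
\begin{align*}
\sum_j\iota_{e_j}\bigl(d\lambda_i\wedge\iota_{y_i}(dx_j\wedge\beta_i)\bigr)
&=\iota_{y_i}(d\lambda_i\wedge\beta_i)+(n-k)\,d\lambda_i\wedge\iota_{y_i}\beta_i\\
&=d\lambda_i(y_i)\,\beta_i+(n-k-1)\,d\lambda_i\wedge\iota_{y_i}\beta_i.
\end{align*}
Since $d\lambda_i(y_i)=n/(n+1)$, the first term disappears on summing over $i$. Applying \eqref{mean} in degrees $k+1$ and $k$ gives \eqref{trace}.
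\end{proof}

\begin{thm}\label{t:lower}
If $1\le k\le n-2$, then $\eta_k(\T_h)\le C\eta_{k+1}(\T_h)$. In particular, a sequence that is consistent in some degree less than $n$ is consistent in every lower degree.
\end{thm}

\begin{proof}
Let $\sigma\in\Delta_{k-1}(\T_h)$, let $u$ be an affine $k$-form with $|Du|=1$, and put $u_j=dx_j\wedge u$. By \eqref{trace},
$$
(n-k-1)(k+1)\langle\pi_hu-u,d\phi_\sigma\rangle=(k+2)\sum_j\langle\pi_hu_j-u_j,dx_j\wedge d\phi_\sigma\rangle.
$$
The form $dx_j\wedge d\phi_\sigma=-d(dx_j\wedge\phi_\sigma)$ is piecewise constant, so it is reproduced by $\pi_h$ on each simplex. Therefore
$$
dx_j\wedge d\phi_\sigma=-d\pi_h(dx_j\wedge\phi_\sigma)=-\sum_{\tau\supset\sigma}\Bigl(\int_\tau dx_j\wedge\phi_\sigma\Bigr)d\phi_\tau,
$$
where $\tau$ runs over the $k$-simplices containing $\sigma$. The integrals are bounded by $Ch_\sigma$, and $n-k-1\ne0$. It follows that $\eta_\sigma\le C\sum_{\tau\supset\sigma}\eta_\tau$. We square, multiply by $|\omega_\sigma|$, and sum over $\sigma$.
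\end{proof}

\section{Piecewise uniform meshes}\label{s:uniform}

\begin{defn}[\cite{bk,afgt}]\label{d:uniform}
A triangulation of a polytope is \emph{uniform} if, for some basis $e_1,\dots,e_n$ of $\R^n$,
\begin{enumerate}
\item each $n$-simplex has edges in all of the directions $e_1,\dots,e_n$;
\item the star of each interior edge in one of these directions is symmetric about the midpoint of that edge.
\end{enumerate}
The sequence $\{\T_h\}$ is \emph{piecewise uniform} if its members refine a fixed triangulation $\T$ and are uniform on every $S\in\Delta_n(\T)$.
\end{defn}

In this section constants may also depend on $\T$. By a \emph{Kuhn box} we mean a parallelepiped which, in suitable affine coordinates, is the cube $[0,1]^n$ divided into the $n!$ simplices $1\ge x_{a_1}\ge\cdots\ge x_{a_n}\ge0$. These simplices are the convex hulls of the edge paths of length $n$ from $(0,\dots,0)$ to $(1,\dots,1)$. We call their common edge the \emph{diagonal} of the box. We first show that condition (1) alone produces Kuhn boxes, and then that their diagonals have a positive defect.

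\begin{lem}\label{l:boxes}
Suppose that the restriction of $\T_h$ to $S$ satisfies condition \textup{(1)}. Then each $n$-simplex $T\subset S$ with $\dist(T,\partial S)>h$ belongs to a Kuhn box made of simplices of $\T_h$, with sides parallel to the $e_j$.
\end{lem}

\begin{proof}
In each $n$-simplex the edges parallel to the $e_j$ are linearly independent, so they form a spanning tree on its vertices. Let $v$ be a vertex of degree $p\ge2$ in the tree of $T$. After translating, and renumbering and rescaling the basis, we may suppose that $v=0$ and that its neighbors are $e_1,\dots,e_p$. Deleting $v$ leaves subtrees $\Gamma_i\ni e_i$. In coordinates for this basis, let $P$ be the projection onto the first $p$ coordinates. Then $P\Gamma_i=\{e_i\}$, and the face opposite $v$ lies in the hyperplane $x_1+\dots+x_p=1$.

Let $T'$ be the simplex on the other side of this face, and $v'$ its new vertex. No two edges of $T$ are parallel, so the edges of $T'$ in the directions $e_1,\dots,e_p$ all contain $v'$. They join it to one vertex $v_i'$ of each $\Gamma_i$. Hence $Pv'=e_i+te_{s(i)}$ for every $i\le p$, where $s$ is a permutation and $1+t>1$ is the sum of the coordinates of $Pv'$. Thus all $p$ coordinates of $Pv'$ are at least $1$, while at most two are nonzero. So $p=2$, $t=1$, and $v'=v_1'+e_2=v_2'+e_1$. The vector $v_1'-e_1=v_2'-e_2$ is a combination of the edges of $\Gamma_1$ and also of the edges of $\Gamma_2$, so it vanishes. Therefore $v'=e_1+e_2$.

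We have shown that the tree of $T$ is a path, and that exchanging two consecutive steps gives another simplex of $\T_h$. That simplex contains the endpoints of the path, so it misses $\partial S$, and the argument can be repeated. All $n!$ orders of the steps are reached in this way.
\end{proof}

\begin{lem}\label{l:diagonal}
If $n\ge3$ and $e$ is the diagonal of a Kuhn box $B$ in $\T_h$, then $\eta_e\ge c$.
\end{lem}

\begin{proof}
We use the affine coordinates in which $B=[0,1]^n$. The covectors $dx_a$ need not be orthogonal. Put
$$
w_{ab}=dx_a\wedge dx_b,\qquad w_a=\sum_bw_{ab},\qquad u=\sum_{a\ne b}x_a\,w_{ab}.
$$
The hat functions of the endpoints of $e$ are $1-\max_ax_a$ and $\min_ax_a$. So $d\phi_e=-2w_{ij}$ on the set $B_{ij}$ where $x_i$ is the largest coordinate and $x_j$ the smallest.

Projection onto the $(x_a,x_b)$-plane maps each simplex of $B$, vertices to vertices, onto one of the two halves of the unit square. Each $2$-face is either mapped bijectively onto that half or collapsed. The mean of $x_a$ on the half is $2/3$ if $x_a>x_b$ there, and $1/3$ otherwise. Hence
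$$
\pi_hu-u=\sum_{a\ne b}\Bigl(\frac12+\frac16\sgn(x_a-x_b)-x_a\Bigr)w_{ab}.
$$
Fix $i\ne j$, and let $\epsilon_i=1$, $\epsilon_j=-1$, and $\epsilon_a=0$ otherwise. On $B_{ij}$ the mean of $x_a$ is $\frac12+\frac{n-1}{2(n+1)}\epsilon_a$, and the mean of $\sgn(x_a-x_b)$ is $\sgn(\epsilon_a-\epsilon_b)$. Since
$$
\sum_{a,b}\epsilon_aw_{ab}=w_i-w_j,\qquad\sum_{a,b}\sgn(\epsilon_a-\epsilon_b)w_{ab}=2(w_i-w_j-w_{ij}),
$$
the mean of $\pi_hu-u$ on $B_{ij}$ is $\frac{5-n}{6(n+1)}(w_i-w_j)-\frac13w_{ij}$. The sets $B_{ij}$ have equal volumes, and summing over them gives
\begin{equation}\label{diag}
\langle\pi_hu-u,d\phi_e\rangle=\frac{2|B|}{3n(n-1)}\Bigl(\sum_{i,j}|w_{ij}|^2-\frac{5-n}{n+1}\sum_i|w_i|^2\Bigr).
\end{equation}
Because $\sum_iw_i=0$,
$$
0\le\sum_{i,j}\Bigl|w_{ij}-\frac{w_i-w_j}n\Bigr|^2=\sum_{i,j}|w_{ij}|^2-\frac2n\sum_i|w_i|^2.
$$
The number $n(5-n)/(2n+2)$ equals $3/4$ for $n=3$, equals $2/5$ for $n=4$, and is nonpositive for $n\ge5$. So the expression in parentheses in \eqref{diag} is at least $\frac14\sum|w_{ij}|^2$. By shape regularity, $|w_{ij}|\ge ch_e^{-2}$ for $i\ne j$, and $|Du|\le Ch_e^{-3}$. As $\omega_e=B$, we conclude that $r_e(u)\ge ch_e^{-3}\ge c|Du|$.
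\end{proof}

\begin{thm}\label{t:uniform}
A shape regular, piecewise uniform sequence is consistent in degree $k$ if and only if $k=1$ or $k=n$. For $1<k<n$ we have $\liminf_h\eta_k(\T_h)>0$, and this remains true if condition \textup{(2)} of Definition~\ref{d:uniform} is dropped.
\end{thm}

\begin{proof}
Let $K$ be the union of the boundaries of the $n$-simplices of $\T$. By Lemma~\ref{l:boxes}, Kuhn boxes cover all points at distance more than $2h$ from $K$. If $n\ge3$, Lemma~\ref{l:diagonal} gives $\eta_2(\T_h)\ge c$ for small $h$. By Theorem~\ref{t:lower}, $\eta_k(\T_h)\ge c$ for $1<k<n$.

It remains to treat $k=1$, for which we use the symmetry argument of \cite{bk}. Let $v\in S$ be a vertex with $\dist(v,K)>2h$, and use coordinates for the basis $e_1,\dots,e_n$ belonging to $S$. If $e$ is an edge parallel to $e_j$, then $\partial_j\lambda_v$ is constant on $\omega_e$, and is zero there unless $v\in e$. So for an affine $1$-form $u$,
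\begin{equation}\label{edges}
\int_S(\pi_hu-u)\cdot d\lambda_v=\sum_{j}\sum_{\substack{e\parallel e_j\\ v\in e\subset S}}\partial_j\lambda_v|_e\int_{\omega_e\cap S}(\pi_hu-u)\cdot dx_j.
\end{equation}

For each of these edges, reflection in the midpoint preserves the set $\omega_e$. We check that it also permutes its simplices. Any of them lies in a Kuhn box having $e$ as a side. Normalize the coordinates so that the box is $[0,1]^n$ and $e=[0,e_j]$, and let $J$ index the steps of the path which precede $e$. The simplices of the box that contain $e$ fill the set
$$
0\le x_a\le1-x_j\quad(a\in J),\qquad0\le x_a\le x_j\quad(a\notin J,\ a\ne j).
$$
They fill a neighborhood of the midpoint in the wedge $\{x_a\ge0,\ a\ne j\}$, so they are all the simplices of $\omega_e$ in this wedge. The displayed set determines the box and $J$. Thus the set $\omega_e$ determines its triangulation, wedge by wedge, as required.

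Adding a constant to $u$ does not change $\pi_hu-u$, so we may suppose that $u$ vanishes at the midpoint of $e$. Then $u$ and $\pi_hu$ are invariant under pullback by the reflection, which means that their coefficients are odd. Each integral on the right of \eqref{edges} therefore vanishes, and $\eta_v=0$. The stars of the remaining vertices have total volume $O(h)$, so $\eta_1(\T_h)\le C\sqrt h$, and Theorem~\ref{t:criterion} applies.
\end{proof}

With part (2) of Theorem~\ref{t:criterion}, the case $k=1$ gives \cite[Theorem~3.7]{afgt} without the hypothesis of quasiuniformity.

\begin{remark}
Suppose that each $S$ is refined by Freudenthal's regular subdivision \cite{freudenthal}, so that in suitable coordinates it is cut by the hyperplanes on which some $x_a$ or $x_a-x_b$ is an integer. Let $v$ lie on an $(n-1)$-face of $S$, at distance more than $2h$ from the others. In \eqref{edges} the edges not contained in that face again contribute zero. The others come in pairs $[v-e_j,v]$, $[v,v+e_j]$, whose contributions cancel by translation. Hence $\eta_v=0$ outside an $O(h)$ neighborhood of the $(n-2)$-skeleton of $\T$, and $\eta_1(\T_h)\le Ch$. By \eqref{rate}, the error for smooth $1$-forms is $O(h)$. This is the order observed in \cite[Table~1]{afgt}, while the argument there gives $O(\sqrt h)$.
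\end{remark}

We turn to the \emph{standard subdivision} of Whitney \cite[Appendix~II, \S4]{whitney}, which is the one used in \cite{dodziuk}. It divides an ordered simplex $[p_0,\dots,p_n]$ into $2^n$ ordered simplices, one for each maximal increasing chain of integer intervals $[i,j]\subset[0,n]$. The vertices of such a simplex are the corresponding points $(p_i+p_j)/2$. The next theorem extends the planar counterexample of \cite[\S2]{afgt} to all initial triangulations, dimensions, and degrees below $n$.

\begin{thm}\label{t:standard}
The sequence obtained from any triangulation of $M$ by repeated standard subdivision is consistent only in degree $n$.
\end{thm}

\begin{proof}
Let $[p_0,\dots,p_n]$ be an initial simplex, and $e_j=p_j-p_{j-1}$. By induction, after $m$ subdivisions the ordered vertices of each simplex in it form a path with one step $\pm2^{-m}e_j$ for each $j$. So the sequence is shape regular and Lemma~\ref{l:boxes} applies. One more subdivision turns a Kuhn box $B$ into the $2^nn!$ simplices given by the paths of $n$ half steps from a corner to the center $v$. In coordinates with $B=[-1,1]^n$, we then have $\lambda_v=1-\max_a|x_a|$, and the form $u=d(x_1^2)$ has $\pi_hu=d|x_1|$.

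The regions where the maximum is attained at some $a\ne1$ contribute nothing to $\langle\pi_hu-u,d\lambda_v\rangle$, as the integrand is odd in $x_1$. The remaining region has volume $|B|/n$, and the mean of $|x_1|$ on it is $n/(n+1)$. Hence
$$
\langle\pi_hu-u,d\lambda_v\rangle=\frac{|B|}n\Bigl(\frac{2n}{n+1}-1\Bigr)|dx_1|^2.
$$
Since $|Du|=2|dx_1|^2$, this gives $\eta_v\ge c$. Thus $\eta_1(\T_h)\ge c$ for small $h$, and we conclude by Theorems~\ref{t:criterion} and~\ref{t:lower}.
\end{proof}

\section{Inconsistency for almost every affine image}\label{s:affine}

From now on $n\ge3$, and $\{\T_h\}$ is an arbitrary shape regular sequence. For an invertible matrix $A$, the sequence $\{A\T_h\}$ triangulates $AM$. Pullback by $A$ respects Whitney forms, $d$, and $\pi_h$, and turns the inner product of covectors into the one with matrix $H=(A^TA)^{-1}$. The corresponding pairing of $2$-forms is
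$$
(w,w')_H=\frac12\sum_{a,b,i,j}w_{ab}\,w'_{ij}\,H_{ai}H_{bj},
$$
where $w_{ab}$ now denotes the antisymmetric array of coefficients of $w$. This makes sense for every symmetric matrix $H$. For an edge $e$ of $\T_h$, set
$$
r_e(u;H)=\frac{h_e}{|\omega_e|}\int_{\omega_e}(\pi_hu-u,d\phi_e)_H,\qquad p_e(H)=\sum_j\sum_{|I|=2}r_e(x_j\,dx_I;H)^2.
$$
Then $p_e$ is a nonnegative homogeneous quartic polynomial, with coefficients bounded by $C$. We use matrices of rank two to show that it never vanishes identically.

\begin{lem}\label{l:poly}
For every interior edge $e$, we have $\int_{|H|\le1}p_e(H)\,dH\ge c$.
\end{lem}

\begin{proof}
Choose orthonormal coordinates $(\xi_1,\dots,\xi_{n-1},z)$ such that $e=[v_0,v_1]$ lies on the $z$-axis, with length $|e|$ and unit tangent $t=\partial_z$. Let $\mu=\lambda_{v_0}+\lambda_{v_1}$. On $\omega_e$, both $\mu$ and the hat functions of the other vertices depend only on $\xi$. The projection $\omega'$ of $\omega_e$ to $\xi$-space is a neighborhood of the origin, $\mu$ vanishes on its boundary, and the fiber of $\omega_e$ over $\xi$ has length $|e|\mu(\xi)$.

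Let $q$ be a quadratic form in $\xi$, and $u=dz\wedge dq$. As $u$ is exact, $\pi_hu$ is piecewise constant. On a triangle $[v_0,v_1,v]$ we have $q=q(v)\lambda_v^2$ and $\pi_hq=q(v)\lambda_v$. So the integrals of $u$ and $dz\wedge d\pi_hq$ over this triangle are $|e|q(v)/3$ and $|e|q(v)/2$. This gives the first of the identities
$$
\iota_t(\pi_hu-u)=d\bigl(\tfrac23\pi_hq-q\bigr),\qquad\iota_td\phi_e=-\frac2{|e|}\,d\mu\quad\text{on }\omega_e,
$$
and the second follows from $d\phi_e=2\,d\lambda_{v_0}\wedge d\lambda_{v_1}$. For vectors $b,b'$ in $\xi$-space, put
$$
G_q(b,b')=\int_{\omega_e}\partial_b\bigl(\tfrac23\pi_hq-q\bigr)\,\partial_{b'}\mu=\frac{|e|}2\int_{\omega'}\partial_b\bigl(\tfrac23\pi_hq-q\bigr)\,\partial_{b'}(\mu^2).
$$
This bilinear form is symmetric, by integration by parts. For $H=tt^T+bb^T$ we have $(w,w')_H=w(t,b)\,w'(t,b)$, and so
\begin{equation}\label{ranktwo}
r_e(u;tt^T+bb^T)=-\frac{2h_e}{|e|\,|\omega_e|}\,G_q(b,b).
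\end{equation}

Now take $q_a=\xi_a\xi_1$ for $1\le a\le n-1$, and let $e_a$ be the coordinate vectors. Then $\sum_a\partial_aq_a=n\xi_1$. On a simplex $T\supset e$,
$$
\sum_a\partial_a\pi_hq_a=\sum_{v\notin e}\xi_1(v)\,d\lambda_v(v-v_0)=\sum_{v\notin e}\xi_1(v),
$$
the sums being over vertices of $T$. This is $n+1$ times the mean of $\xi_1$ on $T$. Since $\partial_1\mu$ is piecewise constant,
$$
\sum_aG_{q_a}(e_a,e_1)=\frac{2-n}3\int_{\omega_e}\xi_1\,\partial_1\mu=\frac{n-2}6\int_{\omega_e}\mu=\frac{n-2}{3(n+1)}|\omega_e|,
$$
where we integrated by parts on $\omega'$ in the second step. By polarization, $|G_{q_a}(b,b)|\ge c|\omega_e|$ for some $a$ and some $b=e_a\pm e_1$. By \eqref{ranktwo} and homogeneity, $\max_{|H|\le1}p_e(H)\ge c$. All norms on the space of quartic polynomials are equivalent, so the lemma follows.
\end{proof}

\begin{thm}\label{t:affine}
For every shape regular sequence $\{\T_h\}$ there is a nonzero quartic polynomial $P$ on the symmetric matrices with the following property. If $\{A\T_h\}$ is consistent in some degree $1<k<n$, then $P((A^TA)^{-1})=0$. In particular, for all $A$ outside a closed set of measure zero, $\{A\T_h\}$ is inconsistent in every degree $1<k<n$.
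\end{thm}

\begin{proof}
The polynomials $P_h=\sum_e|\omega_e|\,p_e$ have bounded coefficients, so a subsequence converges to a polynomial $P$. By Lemma~\ref{l:poly}, $P\ne0$. For fixed $A$, the numbers $P_h((A^TA)^{-1})$ and $\eta_2(A\T_h)^2$ are comparable, with constants depending on $A$ but not on $h$. If $\{A\T_h\}$ is consistent in a degree $1<k<n$, they tend to zero by Theorems~\ref{t:criterion} and~\ref{t:lower}.
\end{proof}

Piecewise uniformity is preserved by affine maps. Theorem~\ref{t:affine} shows that no nonempty class of shape regular sequences with this invariance can guarantee consistency in a degree $1<k<n$.

\section{Inconsistency for $(n-1)$-forms on arbitrary meshes}\label{s:top}

We call the simplices of dimensions $n-1$ and $n-2$ \emph{facets} and \emph{ridges}. The \emph{valence} of an interior ridge $\sigma$ is the number $\nu\ge3$ of $n$-simplices containing it. Choose orthonormal coordinates $(\xi,z)\in\R^2\times\R^{n-2}$ with $\sigma\subset\{\xi=0\}$. Number the other vertices $q_j=(\xi_j,z_j)$ of its star counterclockwise, with $j$ taken modulo $\nu$. Then $D_j=\det(\xi_j,\xi_{j+1})>0$. Let $F_j$ be the facet spanned by $\sigma$ and $q_j$, and $T_j$ the simplex spanned by $\sigma$, $q_j$, and $q_{j+1}$.

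\begin{lem}\label{l:ridge}
If $\eta_\sigma=0$, then for every linear function $f$ of $\xi$, with $f_j=f(\xi_j)$,
\begin{gather}
\sum_jf_j\,(z_{j+1}-z_{j-1})=0,\label{tangential}\\
\sum_j\frac{|q_{j+1}-q_j|^2}{D_j}\,f_jf_{j+1}=\frac{|df|^2}{n+1}\sum_jD_j.\label{normal}
\end{gather}
\end{lem}

\begin{proof}
We identify a vector field $w$ isometrically with the form $\iota_w(dx_1\wedge\cdots\wedge dx_n)$. Then \eqref{mean} becomes
$$
n\,m_T(w)=-\sum_id\lambda_i\bigl(w(v_i)-w(\bar v)\bigr)\,y_i.
$$
The field $d\phi_\sigma$ circulates around $\sigma$, with unit flux through each $F_j$ and no flux through other facets. Up to a sign independent of $j$, it equals $(q_{j+1}-q_j)/(n|T_j|)$ on $T_j$.

Take $w=fa$, where $a\in\R^n$ is a constant vector with $f(a)=0$. We have $\sum_id\lambda_i(a)y_i=a$ and $\sum_if(v_i)\,d\lambda_i(a)=0$, and $f$ vanishes on $\sigma$. So, with $\alpha_j=f_j\,d\lambda_{q_j}(a)$ evaluated on $T_j$,
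$$
n\,m_{T_j}(w)=\alpha_j(q_{j+1}-q_j)+\frac{f_j+f_{j+1}}{n+1}\,a.
$$
The equation $r_\sigma(w)=0$ therefore reads
$$
\sum_j\alpha_j|q_{j+1}-q_j|^2+\frac1{n+1}\sum_jf_j\;a\cdot(q_{j+1}-q_{j-1})=0.
$$
If $a$ is parallel to $\sigma$, then $\alpha_j=0$, and we obtain \eqref{tangential}. Next write $f(\xi)=\det(a,\xi)$ with $a$ in the $\xi$-plane. On $T_j$ we have $\lambda_{q_j}=\det(\xi,\xi_{j+1})/D_j$, so $\alpha_j=f_jf_{j+1}/D_j$. The second sum equals $-|a|^2\sum_jD_j$, as one sees by rotating $a$ to the first axis. This gives \eqref{normal}.
\end{proof}

We shall apply the lemma to limits of mesh patches. Consider the patches formed by an $n$-simplex and all those meeting it, translated and dilated so that the central simplex has unit diameter and contains the origin. There are finitely many combinatorial types, and the vertices lie in a bounded set. So any sequence of patches has a convergent subsequence. By shape regularity no simplex degenerates in the limit, and therefore the defects converge to those of the limit.

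\begin{thm}\label{t:unique}
Let $n\ge3$. If $\{\T_h\}$ and $\{A\T_h\}$ are both consistent in degree $n-1$, then $A$ is a multiple of an orthogonal matrix.
\end{thm}

\begin{proof}
By Theorem~\ref{t:criterion}, we can choose $n$-simplices of $\T_h$, disjoint from $\partial M$, such that the defects of their ridges and of the images of these ridges under $A$ all tend to zero. In the limit we obtain a patch around a simplex $T$ with $\eta_\sigma=\eta_{A\sigma}=0$ for every ridge $\sigma\subset T$.

As $f$ runs over the affine functions vanishing on $\sigma$, the vectors $\sum_jf(q_j)(q_{j+1}-q_{j-1})$ form a subspace whose definition does not involve the inner product. It has dimension two, by the last computation in the proof of Lemma~\ref{l:ridge}. By \eqref{tangential}, it is the orthogonal complement of the tangent space of $\sigma$, both for the Euclidean inner product and for the one with matrix $A^TA$. Hence $A^TA$ preserves the tangent space of each ridge of $T$. Each edge of $T$ is an intersection of ridges, so every edge vector is an eigenvector. The three edges of a triangle must then have the same eigenvalue, and so $A^TA$ is a multiple of the identity.
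\end{proof}

In high dimensions even the one remaining affine image is excluded, for a combinatorial reason. Call an interior ridge \emph{bad} if it has valence $3$, or if it has valence $4$ and each of two opposite facets $F_j$, $F_{j+2}$ contains another interior ridge of valence $4$.

\begin{lem}\label{l:bad}
If $n\ge3$, then $\sum_{\sigma\ \mathrm{bad}}|\omega_\sigma|\le C\,\eta_{n-1}(\T_h)^2$.
\end{lem}

\begin{proof}
It suffices to show that if $\sigma$ is bad, then $\sigma$ or a ridge sharing a facet with it has defect at least $c$. By compactness, we need only show that these defects cannot all vanish. Suppose that they do.

If $\nu=3$, take $f(\xi)=\det(\xi_1,\xi)$. Then $f_1=0$ and $f_2>0>f_3$. The left-hand side of \eqref{normal} is negative, which is impossible.

If $\nu=4$, then \eqref{tangential} says that
$$
f(\xi_1-\xi_3)\,(z_2-z_4)+f(\xi_2-\xi_4)\,(z_3-z_1)=0
$$
for all $f$. Since $\det(\xi_1-\xi_3,\xi_2-\xi_4)=\sum_jD_j>0$, we get $z_1=z_3$ and $z_2=z_4$. In other words, for a ridge of valence $4$ with zero defect, both diagonals of the surrounding quadrilateral are orthogonal to the ridge.

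We may suppose that $F_1$ and $F_3$ are the opposite facets in the definition. Let $\sigma'\ne\sigma$ be an interior ridge of valence $4$ in $F_1$. The two simplices containing $F_1$ have the additional vertices $q_2$ and $q_4$, so $q_2-q_4$ is a diagonal for both $\sigma$ and $\sigma'$. It is orthogonal to both, and hence to $F_1$. In the same way it is orthogonal to $F_3$. So the nonzero function $f(\xi)=(\xi_2-\xi_4)\cdot\xi$ has $f_1=f_3=0$. The left-hand side of \eqref{normal} vanishes and the right-hand side does not, a contradiction.
\end{proof}

It remains to show that bad ridges are unavoidable. Inequality \eqref{nikulin} below is, in dual form, a case of Nikulin's inequality for simple polytopes \cite{nikulin}, and we prove it by Khovanskii's method of a generic direction \cite{khovanskii}. For another use of Nikulin's inequality to force small faces, see \cite{dfglz}.

\begin{thm}\label{t:never}
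If $n\ge7$, then no shape regular sequence of triangulations is consistent in degree $n-1$. In fact, $\eta_{n-1}(\T_h)\ge c$ for all small $h$. If $n=6$, then no shape regular sequence that is quasiuniform, meaning that all its $n$-simplices have diameters comparable to $h$, is consistent in degree $5$.
\end{thm}

\begin{proof}
Let $n\ge7$, and let $\rho$ be an interior simplex of dimension $n-7$. We claim that $\rho$ lies in a bad ridge. Suppose not. We count only simplices containing $\rho$. Let there be $t$ of dimension $n$ and $r$ ridges, of which $r_4$ have valence $4$. Each of the $n$-simplices has seven vertices outside $\rho$, so it contains $7$ of the facets and $21$ of the ridges. There are $7t/2$ facets, and each contains $6$ of the ridges.

Choose a vector $w$ parallel to no facet, and let $i(T)$ be the number of vertices $v$ of $T$ outside $\rho$ with $d\lambda_v(w)>0$ on $T$. The ray in direction $w$ from the barycenter of a ridge $\sigma$ starts in exactly one $T\supset\sigma$. This $T$ is characterized by the property that both barycentric coordinates vanishing on $\sigma$ increase along $w$. Hence $r=\sum_T\binom{i(T)}2$. Adding the same identity for $-w$, we obtain
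\begin{equation}\label{nikulin}
2r=\sum_T\left[\binom{i(T)}2+\binom{7-i(T)}2\right]>9t.
\end{equation}
Indeed, each term is at least $9$, and the simplex entered from the barycenter of $\rho$ has $i(T)=7$. No ridge has valence $3$, so summing valences gives $21t\ge5r-r_4$. With \eqref{nikulin}, this yields $r_4>3t/2$.

On the other hand, let each facet divide a unit weight equally among those of its six ridges that have valence $4$, if there are any. A ridge of valence $4$ is not bad, so at least two of its four facets give it their entire weight. The other two give it at least $1/6$ each. Thus $7r_4/3\le7t/2$, that is, $r_4\le3t/2$. This contradiction proves the claim.

It follows that every $n$-simplex disjoint from $\partial M$ meets a bad ridge. For small $h$ the stars of the bad ridges therefore have total volume at least $c$, and Lemma~\ref{l:bad} gives $\eta_{n-1}(\T_h)\ge c$.

Finally, let $n=6$, and suppose that a quasiuniform sequence is consistent in degree $5$. We repeat the count with $\rho$ empty. Now $t$ is the number of all $6$-simplices, and $r$ and $r_4$ count interior ridges. By quasiuniformity, $o(t)$ simplices meet $\partial M$. By Lemma~\ref{l:bad} and Theorem~\ref{t:criterion}, there are $o(t)$ bad ridges. Each of the preceding relations therefore holds up to an error $o(t)$. The simplex entered from an interior vertex in direction $w$ has $i(T)=6$, and contributes $15$ to the sum in \eqref{nikulin}. Different vertices give different simplices, and there are at least $ct$ interior vertices. So $2r\ge(9+c)t-o(t)$, which gives $r_4\ge(3/2+c)t-o(t)$. This contradicts $r_4\le3t/2+o(t)$.
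\end{proof}

\begin{remark}
By Theorem~\ref{t:lower}, consistency in degree $n-1$ is the same as consistency in all degrees. Shape regular sequences with this property exist for $n=2$, by the theorem of Smits, and do not exist for $n\ge7$. We expect that they do not exist for $3\le n\le6$ either, but have not proved this. In the counting argument only valences $3$ and $4$ are restricted, which is not enough in those dimensions.
\end{remark}

\end{document}
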